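\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\Lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\sy}{\mathfrak{s}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{emp}[dfn]{Example}
\newenvironment{prf}{\noindent{\it Proof}\ }{\hfill$\Box$\par\medskip}
\newenvironment{prfn}[1]{\noindent{\it Proof of #1}\ }{\hfill$\Box$\par\medskip}

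\begin{document}

\title{On the Classification of Tautological Flows\\ in the $q$-Deformed $N$-KdV Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $N\ge2$ we determine which formal symmetries of the $q$-deformed $N$-KdV hierarchy are tautological flows of partial difference equations. They are exactly the rational linear combinations of logarithms of Darboux transformations, and the denominator determines how many time levels the equation needs. A similar criterion holds on lattices of any dimension. We also prove that every symmetry of the first flow preserves the whole hierarchy and both of its Hamiltonian structures. This confirms an expectation of Cao, Liu and Zhang about the discrete $q$-Boussinesq equations. Their conjecture on the higher order terms of tautological flows is shown to be false.
\end{abstract}

\tableofcontents

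\section{Introduction}

An autonomous partial difference equation (P$\Delta$E) for a vector-valued function $u$ on $\ZZ^2$ is a relation
\begin{equation}
Q\left(u_{i+k,j+l}\mid 0\le k\le n,\ 0\le l\le h\right)=0. \label{pde}
\end{equation}
We say that it has height at most $h$. Zhonglun Cao, Si-Qi Liu and Youjin Zhang \cite{CLZ} proposed to study such equations inside the completed ring $\A$ of differential polynomials of $u(x)$, on which the shift $\LL=e^{\p}$, $\p=\p/\p x$, acts.

\begin{dfn}[\cite{CLZ}]
Let $X$ be an evolutionary vector field of positive degree, and let $\Phi=e^X$. If $u_{i+k,j+l}=\LL^k\Phi^l(u)$ satisfies \eqref{pde}, then $X$ is called a tautological flow, and $\Phi$ a formal solution, of \eqref{pde}.
\end{dfn}

In \cite{CLZ} one starts from a P$\Delta$E and looks for its flow. Here we start from an integrable hierarchy and find all of its symmetries that come from P$\Delta$Es.

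The hierarchy is defined by
\begin{equation}
L=\LL^N+u_1\LL^{N-1}+\dots+u_{N-1}\LL+\mu,\qquad
D_kL=\left[\big(L^{k/N}\big)_+,L\right], \label{lax}
\end{equation}
where $\mu\in\CC$ and $D_k=\p/\p t_k$, $k\ge1$. Lax equations of this kind were studied by Boris Kupershmidt in 1985 \cite{K}. In 1996 Edward Frenkel \cite{F}, building on his work with Nicolai Reshetikhin \cite{FR}, introduced \eqref{lax} as the $q$-deformed $N$-KdV hierarchy and gave its bihamiltonian structure $(P_1,P_2)$. The central invariants of this structure are now known to equal $1/24$, see \cite{LQW} and the references there.

A Darboux transformation is given by an exchange of factors
\begin{equation}
L-\lambda=A\,M\ \longmapsto\ \hat L-\lambda=M\,A,\qquad M=\LL-b,\quad b\in\A,\quad \lambda\in\CC. \label{darboux}
\end{equation}
Eliminating $b$ from $\hat LM=ML$ gives the discrete $q$-KdV equation of \cite{CLZ} when $N=2$, and the discrete $q$-Boussinesq equations when $N=3$. The main result of that paper is the following.

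\begin{thm}[Theorems 1.4 and 1.6 of \cite{CLZ}]\label{thm-0}
For $N=2$, the transformation \eqref{darboux} is a symmetry of all the flows \eqref{lax}, and it preserves $P_1$ and $P_2$.
\end{thm}

The proof rests on theorems about scalar equations \cite{LZ,LWuZ}, and the case $N\ge3$ is posed as a problem in \cite[Section 5]{CLZ}.

We work with germs of holomorphic functions at a generic point $u^\circ\in\CC^{N-1}$ (see Section \ref{sec-def}). Let $\Sy$ be the group of all Miura type transformations $\Phi=e^X$ that commute with the first flow $D_1$, and let $\D$ be the group generated by the Darboux transformations. Our first result solves the problem just mentioned.

\begin{thm}\label{thm-a}
Let $N\ge2$. The group $\Sy$ is abelian and contains $\D$. Every element of $\Sy$ commutes with all the flows \eqref{lax} and preserves $P_1$ and $P_2$.
\end{thm}

The group $\Sy$ is a complex vector space, and it is much larger than $\D$. Our main result says that only $\D$ gives rise to difference equations. We allow $Q$ to be any nonzero germ of a scalar holomorphic function at $(u^\circ,\dots,u^\circ)$. Rational equations are included by clearing denominators.

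\begin{thm}\label{thm-b}
For $\Phi\in\Sy$ and $h\ge1$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\Phi$ is a formal solution of some equation \eqref{pde} of height at most $h$.
\item[(b)] $\Phi^m\in\D$ for some $1\le m\le h$.
\item[(c)] For some $1\le m\le h$ and some $n$, there are polynomial identities
\[Q_\alpha\left(\LL^ku,\ \LL^k\Phi^mu_\alpha\mid 0\le k\le n\right)=0,\qquad \alpha=1,\dots,N-1,\]
where $Q_\alpha$ involves at least one of the arguments $\LL^k\Phi^mu_\alpha$.
\end{enumerate}
\end{thm}

Thus a single analytic relation forces a full polynomial system. No Lax pair for the P$\Delta$E is assumed, and there is no bound on its width or degree.

\begin{emp}\label{emp-2}
Let $N=2$. A symmetry $u_t=f(u)u_x+\cdots$ of the $q$-KdV equation is a tautological flow of some P$\Delta$E if and only if $f$ is a finite sum
\[f(u)=\sum_a\nu_a\frac{u}{\sqrt{u^2+C_a}},\qquad \nu_a\in\QQ,\quad C_a\in\CC.\]
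The P$\Delta$E can be taken of height one if and only if the $\nu_a$ can be taken to be integers. Theorem \ref{thm-0} concerns a single term with $\nu=\pm1$.
\end{emp}

The shift $\LL$ need not be one of the lattice directions, the lattice can have any dimension, and the unknown can be a modified variable $g\in\A$. The unknown of Hirota's discrete KdV equation, for instance, is such a variable \cite{CLZ}.

\begin{thm}\label{thm-c}
Let $\Gamma$ be a subgroup of $\Sy$, and let $g\in\A$ have a nonconstant component of degree zero. Suppose that
\begin{equation}
Q(\Phi_1g,\dots,\Phi_ng)=0 \label{pde-g}
\end{equation}
for distinct $\Phi_1,\dots,\Phi_n\in\Gamma$ and a nonzero holomorphic germ $Q$. Then $\Gamma\cap\D$ has rank at least two. Conversely, if $\Gamma\cap\D$ has rank at least two, then each $g=u_\alpha$ satisfies such an equation with a polynomial $Q$.
\end{thm}

Some ingredients are known. The compatibility of an exchange of factors with Lax flows goes back to Adler \cite{A} and to Kupershmidt and Wilson \cite{KW}. For \eqref{lax} it underlies the modified hierarchy of \cite[Section 4]{F}, and Tu, Shaw and Lee \cite{TSL} proved it for a variant of \eqref{lax}. The interpolation of such maps by Hamiltonian flows is a main theme of Suris's book \cite{S}. What Theorem \ref{thm-a} adds is the statement about arbitrary symmetries and both Hamiltonian structures for $N\ge3$. The closest antecedent of Theorems \ref{thm-b} and \ref{thm-c} that we know is the comparison of symmetries with B\"acklund transformations, possibly of infinite order, through their action on scattering data; see Levi and Winternitz \cite[Section 4.2.4]{LW}. That comparison starts from a given family of B\"acklund transformations, while we have to exclude all other equations. To our knowledge these two theorems are new even for $N=2$.

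We prove Theorem \ref{thm-a} in Section \ref{sec-2}. In Section \ref{sec-3} we derive a differential equation for the dispersion relation of an arbitrary symmetry. In Section \ref{sec-4} we study it on an algebraic curve and prove Theorems \ref{thm-b} and \ref{thm-c}. The last section contains counterexamples to Conjecture 3.6 of \cite{CLZ}.

\section{The hierarchy and its symmetries}\label{sec-2}

\subsection{Definitions and properties}\label{sec-def}

Put $u_0=1$, $u_N=\mu$ and $\ell(z)=\sum_{\alpha=0}^Nu_\alpha z^{N-\alpha}$. Let $c_1,\dots,c_{N-1}$ be the roots of $\ell'$, and let $r_i=\ell(c_i)$. We call $u^\circ$ \emph{generic} if at this point the $c_i$ are distinct and nonzero, and the $r_i$ are distinct. Fix such a point. Let $\OO$ be the ring of holomorphic germs at $u^\circ$, and let $K$ be its field of fractions.

The ring $\A=\prod_{d\ge0}\A_d$ is the completion of $\OO[u_\alpha^{(s)}\mid s\ge1]$ with respect to $\deg u_\alpha^{(s)}=s$. It is an integral domain, and $\ker(\LL-1)=\ker\p=\CC$. We write $\bar g\in\OO$ for the degree zero component of $g\in\A$. The parameter $\varepsilon$ of \cite{CLZ} only records the degree, and we set it equal to $1$.

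Let $\E_{\ge d}$ be the space of continuous derivations $X$ of $\A$ that commute with $\p$ and satisfy $Xu_\alpha\in\A_{\ge d}$. The exponential map is a bijection from $\E_{\ge1}$ onto the group of substitutions $u\mapsto u+(\text{terms of positive degree})$, see \cite[Lemma 2.3]{CLZ}. As $X$ is a power series in $e^X-1$, we have
\[\Sy=\exp\sy,\qquad \sy=\{X\in\E_{\ge1}\mid [X,D_1]=0\}.\]

In $\A((\LL^{-1}))$, the subscripts $+$ and $-$ select the nonnegative and the negative powers of $\LL$, and $\res$ is the coefficient of $\LL^0$. There is a unique root $L^{1/N}=\LL+\cdots$, since $1+\LL+\dots+\LL^{N-1}$ is invertible on $\A$. The flows $D_k\in\E_{\ge1}$ commute, and they conserve the functionals $H_k=\frac Nk\int\res L^{k/N}\dd x$ \cite{K,F}.

We use the operator form of the Hamiltonian structures (cf.\ \cite{PS}). Represent a covector $y=(y_1,\dots,y_{N-1})$ by any $Y=\sum_{\alpha}\LL^{\alpha-N}y_\alpha\in\A((\LL^{-1}))$ with these components such that
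\[\res[L,Y]=\sum_{\alpha=0}^{N-1}(1-\LL^{\alpha-N})(u_\alpha y_\alpha)=0.\]
This fixes $y_0$ up to a constant. The variations of $L$ given by
\[P_1y=[L,Y_-]_+,\qquad P_2y=(LY)_+L-L(YL)_+\]
do not depend on the choice of $Y$. In components, $P_1=\p P_2/\p\mu$ and
\begin{align*}
P_2^{ij}={}&u_i\frac{(1-\LL^{N-i})(1-\LL^j)}{1-\LL^N}u_j\\
&+\sum_{s=1}^{\min(j,N-i)}\left(u_{j-s}\LL^su_{i+s}-u_{i+s}\LL^{j-i-s}u_{j-s}\right).
\end{align*}
Up to sign conventions these are the structures of \cite{F}, and for $N=2$ they are those of \cite{CLZ}. The covector $\delta H_k/\delta u$ is represented by $L^{k/N-1}$. Hence, with $D_k=0$ for $k\le0$,
\begin{equation}
P_1\frac{\delta H_k}{\delta u}=D_{k-N}u,\qquad P_2\frac{\delta H_k}{\delta u}=D_ku,\qquad k\ge1. \label{lenard}
\end{equation}

Since $\p r_i/\p u_\alpha=c_i^{N-\alpha}$, the $r_i$ are local coordinates. Write $\p_i=\p/\p r_i$. The polynomial $\p_i\ell$ has degree at most $N-1$, vanishes at $0$, and equals $\delta_{ij}$ at $c_j$. Therefore
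\begin{equation}
(\p_i\ell)(z)=\gamma_i\frac{z\,\ell'(z)}{z-c_i},\qquad \gamma_i=\frac1{c_i\ell''(c_i)}. \label{dl}
\end{equation}
Put $e_i=\p_ic_i$. Differentiating $\ell'(c_i)=0$, we get
\[\ell''(c_i)\,e_i=-\frac1{c_i}-\sum_{j\ne i}\frac1{c_i-c_j}.\]
The $c_j$ are also local coordinates, so $e_i$ is a nonzero germ.

Finally, let $D$ be the degree one part of $D_1$, and write $B=(L^{1/N})_+=\LL+B_0$. Then \eqref{lax} gives $D\ell(z)=z\,\p\ell(z)-z\ell'(z)\,\p\bar B_0$. Setting $z=c_i$, we obtain
\begin{equation}
Dr_i=c_i\,r_{i,x}. \label{riemann}
\end{equation}

\subsection{Two vanishing lemmas}

The first lemma takes the place of the scalar theorems used in \cite{CLZ}. Related statements for scalar equations and for bihamiltonian systems appear in \cite{LZ,DLZ}.

\begin{lem}\label{lem-rigid}
(i) $\sy\cap\E_{\ge2}=0$.

(ii) If $H$ has a density in $\A_{\ge1}$ and $D_1H=0$, then $\delta H/\delta u=0$.
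\end{lem}

\begin{prf}
We use the jets of $r$. The \emph{order} of a polynomial is the largest $s$ such that some $r_j^{(s)}$ occurs in it. Put $T_i=D-c_i\p$. By \eqref{riemann},
\[T_ir_j^{(s)}=(c_j-c_i)r_j^{(s+1)}+(\text{terms of order}\le s).\]
Let $a\in\A_d$, and suppose that $a$ and $T_ia$ both have order at most $m$, where $m\ge1$. Then $a$ does not depend on $r_j^{(m)}$ for $j\ne i$. This has two consequences.
\begin{enumerate}
\item[(A)] If $m\ge2$ and a prime denotes $\p/\p r_i^{(m)}$, then
\[(T_ia)'=T_ia'+(m\,\p c_i+e_ir_{i,x})a'.\]
\item[(B)] If $m=1$, then $a=g\,r_{i,x}^d$ with $g\in\OO$, and the coefficient of $r_{i,x}^{d+1}$ in $T_ia$ is $d\,e_ig$.
\end{enumerate}
We claim that, for integers with $k_1+k_2>0$, the equation
\begin{equation}
T_ia+(k_1\p c_i+k_2e_ir_{i,x})a=0,\qquad a\in\A_d, \label{aux}
\end{equation}
forces $a=0$. If $a$ has order at most one, then (B) gives $(d+k_1+k_2)e_ig=0$. If $a$ has order $m\ge2$, then $a'\ne0$, and by (A) it solves \eqref{aux} with the parameters $(k_1+m,k_2+1)$. The claim follows by induction on $d$.

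(i) Suppose that $X\ne0$ lies in $\sy\cap\E_{\ge2}$. The lowest homogeneous part $(Y_i)$ of $(Xr_i)$ has degree $d\ge2$ and satisfies
\[T_iY_i=r_{i,x}\sum_j(\p_jc_i)Y_j.\]
Let $m\ge1$ be the largest order of the $Y_i$. If $m\ge2$, some $Y_i'$ is nonzero, and it solves \eqref{aux} with $(k_1,k_2)=(m,0)$. If $m=1$, then $Y_i=g_ir_{i,x}^d$, and (B) gives $(d-1)e_ig_i=0$ for all $i$. Both cases are impossible.

(ii) Suppose that $\delta H/\delta r\ne0$. Its lowest part $(\psi_i)$ has degree $d\ge1$ and satisfies the adjoint linearized equation
\[T_i\psi_i=(\p c_i)\psi_i-\sum_j(\p_ic_j)r_{j,x}\psi_j.\]
The same argument applies. For $m\ge2$ it leads to \eqref{aux} with $(k_1,k_2)=(m-1,2)$, and for $m=1$ to $d\,e_ig_i=0$.
\end{prf}

\begin{lem}\label{lem-grad}
A matrix operator with entries in $\A[[\p]]$ that annihilates $\delta H_k/\delta u$ for all $k\ge1$ is zero.
\end{lem}

\begin{prf}
Suppose that it has a nonzero row. The lowest homogeneous part of this row, with $\deg\p=1$, has finite order. It annihilates the gradients of the functions $\phi_k$, where $\phi_k$ is the constant term of $\frac Nk\ell(z)^{k/N}$ expanded at $z=\infty$. In the coordinates $r$ we obtain differential polynomials $a_{i,s}$, not all zero, such that $\sum_{i,s}a_{i,s}\p^s(\gamma_i^{-1}\p_i\phi_k)=0$ for all $k$.

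Let $z(\kappa)$ be the inverse of the series $\kappa=\ell(z)^{1/N}$. By \eqref{dl}, $\gamma_i^{-1}\p_i\phi_k$ is the formal residue of
\[\frac{\ell^{k/N-1}\ell'\,\dd z}{z-c_i}=\frac{N\kappa^{k-1}\dd\kappa}{z(\kappa)-c_i},\]
that is, the coefficient of $\kappa^{-k}$ in $N/(z(\kappa)-c_i)$. Hence
\[\sum_{i,s}a_{i,s}\,\p^s\frac1{z-c_i}=0,\qquad\text{where}\quad \p z=-\sum_j\frac{\gamma_jr_{j,x}\,z}{z-c_j}.\]
This is an identity of rational functions of $z$. The function $\p^s(z-c_i)^{-1}$ has a pole of order exactly $2s+1$ at $c_i$, and poles of order at most $2s$ at the other $c_j$. Take $a_{i,s}\ne0$ with $s$ maximal. Its pole at $c_i$ cannot cancel, a contradiction.
\end{prf}

\subsection{The Darboux transformations}

Let $\B$ be the set of germs $\beta\in\OO$ such that $\lambda=\ell(\beta)$ is constant. For such a germ $\ell'(\beta)$ is a unit. Indeed, if $\beta=c_i$ at $u^\circ$, then $\p_i(\ell(\beta))=1$ there. It follows that distinct elements of $\B$ have distinct values at $u^\circ$.

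For $b\in\A$ put $b_{[k]}=b\,\LL(b)\cdots\LL^{k-1}(b)$. This is the remainder of $\LL^k$ under right division by $M=\LL-b$. So $L-\lambda=AM$ for some $A\in\A[\LL]$ if and only if
\begin{equation}
\sum_{\alpha=0}^Nu_\alpha b_{[N-\alpha]}=\lambda. \label{riccati}
\end{equation}
In degree zero this says that $\beta=\bar b$ lies in $\B$. In degree $d\ge1$ it expresses $\ell'(\beta)b_d$ through the lower components of $b$. Thus each $\beta\in\B$ determines a unique $b$.

The operator $\hat L=\lambda+MA$ is monic with constant term $\mu$, and it agrees with $L$ in degree zero. So it defines a Miura type transformation
\[\Phi_\beta=e^{X_\beta},\qquad \Phi_\beta(L)=\hat L,\qquad \hat LM=ML.\]
These transformations generate $\D$. Note that $\Phi_0=\LL$.

Every relation $\hat LM=ML$ with $b\in\A$ and $\hat L\in\A[\LL]$ arises in this way. Indeed, if $L=AM+\rho$ with $\rho\in\A$, then $M\rho$ is right divisible by $M$. This means that $(\LL(\rho)-\rho)b=0$. Hence $\rho$ is constant (if $b=0$, then $\rho=\mu$).

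\medskip
\begin{prfn}{Theorem \ref{thm-a}}
The commutator of two elements of $\sy$ lies in $\sy\cap\E_{\ge2}=0$. So $\Sy$ is abelian, and it commutes with every $D_k$, because $D_k\in\sy$.

Let $\Phi\in\Sy$, let $J$ be the Fr\'echet derivative of $\Phi(u)$, and put $y_k=\delta H_k/\delta u$. Lemma \ref{lem-rigid}(ii) applies to $\Phi(H_k)-H_k$, and by the chain rule it gives $J^\dagger\Phi(y_k)=y_k$. We also have $J(D_ku)=D_k\Phi(u)=\Phi(D_ku)$. Using \eqref{lenard}, we obtain
\[JP_aJ^\dagger\,\Phi(y_k)=JP_ay_k=\Phi(P_ay_k)=\Phi(P_a)\,\Phi(y_k),\qquad a=1,2,\]
where $\Phi$ acts on the coefficients of $P_a$. We apply $\Phi^{-1}$ and Lemma \ref{lem-grad}, and get $JP_aJ^\dagger=\Phi(P_a)$. This is the invariance of $P_a$.

It remains to show that $\Phi_\beta\in\Sy$. Put $\hat B=\Phi_\beta(B)=(\hat L^{1/N})_+$. By uniqueness of the root, $\hat L^{1/N}M=ML^{1/N}$. Therefore
\[M_1:=\hat BM-MB=M(L^{1/N})_--(\hat L^{1/N})_-M\]
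is a polynomial in $\LL$ of degree at most zero. With $A_1=BA-A\hat B$ we have $A_1M+AM_1=[B,L]=D_1(AM)$, that is,
\[(D_1A-A_1)M+A\eta=0,\qquad \eta=D_1M-M_1\in\A.\]
If $\eta\ne0$, the remainder of $A\eta$ under right division by $M$ has as its lowest part $\ell'(\beta)$ times the lowest part of $\eta$, which is not zero. So $\eta=0$ and $D_1A=A_1$. Hence $D_1\hat L=M_1A+MA_1=[\hat B,\hat L]=\Phi_\beta(D_1L)$.
\end{prfn}

The coefficients of $\Phi_\beta$ are polynomials in $u$, $\beta$ and $1/\ell'(\beta)$. By continuity, the assertions about $\Phi_\beta$ hold wherever $\beta$ is a simple root, and in particular in the real setting of \cite{CLZ}.

\section{How to find the dispersion relation of a symmetry}\label{sec-3}

\subsection{The symbols}

The \emph{symbol} of $g\in\A$ is the row vector $\sigma(g)$ with the components
\[\sigma(g)_\alpha=\sum_{s\ge0}\overline{\p g/\p u_\alpha^{(s)}}\ \xi^s\in\OO[[\xi]].\]
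It describes the linearization of $g$ at constant $u$. We have $\sigma(g_1g_2)=\bar g_1\sigma(g_2)+\bar g_2\sigma(g_1)$ and $\sigma(\p g)=\xi\sigma(g)$. For $X\in\E_{\ge1}$ let $\Omega_X=O(\xi)$ be the matrix with the rows $\sigma(Xu_\alpha)$, and put $w=e^\xi$. Then
\begin{equation}
\sigma(Xg)=\sigma(g)\Omega_X,\qquad \sigma(e^Xg)=\sigma(g)e^{\Omega_X},\qquad \sigma(\LL g)=w\,\sigma(g). \label{sigma}
\end{equation}
The eigenvalues of $\Omega_X$ are essentially the Miura invariants of Arsie and Lorenzoni \cite{AL}.

The linearization of a P$\Delta$E at constants can vanish identically, as it does for the discrete $q$-KdV equation. The next lemma covers this case too.

\begin{lem}\label{lem-lin}
If $g_1,\dots,g_n\in\A$ satisfy $Q(g_1,\dots,g_n)=0$ for a nonzero holomorphic germ $Q$, then $\sigma(g_1),\dots,\sigma(g_n)$ are linearly dependent over $K$.
\end{lem}

\begin{prf}
Otherwise they are already independent modulo $\xi^{s_0+1}$ for some $s_0$. Substitute $u_\alpha\mapsto u_\alpha+\tau\eta_{\alpha,0}$, $u_\alpha^{(s)}\mapsto\tau\eta_{\alpha,s}$ for $1\le s\le s_0$, and $u_\alpha^{(s)}\mapsto0$ for $s>s_0$. This is a homomorphism $\A\to\OO[\eta][[\tau]]$ compatible with Taylor expansion. It sends $g_a$ to $\bar g_a+\tau l_a(\eta)+O(\tau^2)$, where the linear forms $l_a$ are independent over $K$. Let $Q_d$ be the lowest nonzero homogeneous term of the Taylor series of $Q$ at $(\bar g_1,\dots,\bar g_n)$. It is a form with coefficients in $\OO$. The coefficient of $\tau^d$ gives $Q_d(l_1,\dots,l_n)=0$. But linearly independent linear forms are algebraically independent.
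\end{prf}

The polynomial $(\ell(wz)-\ell(z))/((w-1)z)$ becomes $\ell'(z)$ at $\xi=0$. So it has simple roots $p_j=c_j+O(\xi)\in\OO[[\xi]]$. Put $\tp_j=wp_j$, so that $\ell(\tp_j)=\ell(p_j)$. Let $s(z)=(z^{N-1},\dots,z)$, and let $V$ be the matrix with the rows $s(p_j)$. At $\xi=0$ it is the Jacobian matrix $\p r/\p u$, so it is invertible over $\OO[[\xi]]$.

\begin{lem}\label{lem-diag}
For $X\in\sy$ we have $V\Omega_XV^{-1}=\diag(\omega_j)$ with $\omega_j=f_j\xi+O(\xi^2)$, and $Xr_j=f_jr_{j,x}$ modulo $\A_{\ge2}$. For $X=D_k$ and $B_k=(L^{k/N})_+$,
\begin{equation}
\omega_j=\bar B_k(\tp_j)-\bar B_k(p_j). \label{omega-k}
\end{equation}
For $X=X_\beta$,
\begin{equation}
e^{\omega_j}=\frac{\tp_j-\beta}{p_j-\beta},\qquad f_j=\frac{c_j}{c_j-\beta}. \label{omega-b}
\end{equation}
\end{lem}

\begin{prf}
For $C=\sum C_k\LL^k$ write $\bar C(z)=\sum\bar C_kz^k$ and $\sigma(C)=\sum\sigma(C_k)z^k$. Then $\sigma(L)=s(z)$ and $\sigma(CC')=\sigma(C)\bar C'(z)+\bar C(wz)\sigma(C')$. The equations $D_kL=[B_k,L]$ and $\hat LM=ML$ give
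\begin{align*}
s(z)\Omega_{D_k}&=\left(\bar B_k(wz)-\bar B_k(z)\right)s(z)-(\ell(wz)-\ell(z))\,\sigma(B_k),\\
(z-\beta)s(z)e^{\Omega_{X_\beta}}&=(wz-\beta)s(z)+(\ell(wz)-\ell(z))\,\sigma(b).
\end{align*}
Setting $z=p_j$, we obtain \eqref{omega-k} and \eqref{omega-b}. In particular $V\Omega_{D_1}V^{-1}$ is diagonal with the distinct entries $(w-1)p_j$. By \eqref{sigma}, $\Omega_X$ commutes with $\Omega_{D_1}$ for $X\in\sy$, so $V\Omega_XV^{-1}$ is diagonal as well. Its coefficient of $\xi$ is the matrix of the degree one part of $X$ in the coordinates $r$.
\end{prf}

We call $f_1,\dots,f_{N-1}$ the \emph{velocities} of $X$. They determine $X$, by Lemma \ref{lem-rigid}(i).

We also need the right eigenvectors. Define columns $v_j$ by
\[s(z)\,v_j=\frac{\ell(wz)-\ell(z)}{z-p_j}.\]
Then $Vv_j$ is a nonzero multiple of the $j$-th unit vector. So the $v_j$ form a basis over $K((\xi))$, the entries of $v_j$ lie in $K(p_j,\tp_j)$, and
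\begin{equation}
\Omega_Xv_j=\omega_jv_j. \label{eigen}
\end{equation}

\begin{emp}
For $N=2$ we have $c_1=-u/2$ and $p_1=-u/(1+w)$. Formula \eqref{omega-b} becomes
\begin{equation}
f=\pm\frac u{\sqrt{u^2+4(\lambda-\mu)}},\qquad e^{\omega}=\frac{1+f\tanh(\xi/2)}{1-f\tanh(\xi/2)}. \label{n2}
\end{equation}
Thus $\omega=f\xi+\frac1{12}(f^3-f)\xi^3+\cdots$. Since $f^3-f=-uf'$, this agrees with the coefficient $-\frac1{12}uf'$ of $u_{xxx}$ found in \cite{CLZ}.
\end{emp}

\subsection{The transport equation}

Fix $j$ and omit it from $p_j$, $\tp_j$ and $\omega_j$. Put
\[F=K(p,\tp)\subset K((\xi)),\qquad \zeta=\ell(p)=\ell(\tp).\]
The field $K$ is algebraically closed in $K((\xi))$, and $\tp/p=w\notin K$. Hence $\zeta$, $p$ and $\tp$ are transcendental over $K$. We can therefore define derivations of $K((\xi))$ by
\[\nabla_i=\p_i-\frac{\p_i\zeta}{\p_\xi\zeta}\,\p_\xi,\qquad i=1,\dots,N-1.\]
They extend $\p_i|_K$ and annihilate $\zeta$. By \eqref{dl},
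\begin{equation}
\nabla_iz=-\frac{\gamma_iz}{z-c_i}\qquad\text{for } z=p,\ \tp. \label{loewner}
\end{equation}
Put $\chi_i=\nabla_i\xi=\nabla_i\log(\tp/p)\in F$. The field $F$ is stable under all $\nabla_i$. It is also stable under $\p_\xi$, being an algebraic extension of $K(w)$.

The next identity is a formal version of the conservation of waves \cite{W}, with $\zeta$ as an adiabatic invariant. Compare the asymptotic integrability condition of Kamchatnov \cite{Ka}.

\begin{prp}\label{prp-transport}
If $X\in\sy$ has the velocities $f_i$, then $\nabla_i\omega=f_i\chi_i$ for all $i$.
\end{prp}

\begin{prf}
Put $Y=D_1$. Its eigenvalue is $\vartheta=\tp-p$, and its velocities are the $c_i$. Equation \eqref{loewner} can be written as $\nabla_iz=-\gamma_i+c_i\nabla_i\log z$. Hence $\nabla_i\vartheta=c_i\chi_i$, that is,
\begin{equation}
\p_i\vartheta=(c_i-\vartheta_\xi)\chi_i. \label{theta}
\end{equation}
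Here $c_i-\vartheta_\xi\ne0$, since otherwise $\vartheta=c_i\xi$ and \eqref{theta} would give $e_i=0$.

Let $X_*$ and $Y_*$ be the Fr\'echet derivatives of $Xu$ and $Yu$. Linearizing $[X,Y]=0$, we get the zero curvature equation
\[X(Y_*)-Y(X_*)=[X_*,Y_*].\]
Let $\mathsf V$ be the invertible matrix over $\A[[\p]]$ obtained from $V$ by $\xi\mapsto\p$. The same equation holds for the gauge transforms $\mathsf X=\mathsf VX_*\mathsf V^{-1}+X(\mathsf V)\mathsf V^{-1}$ and $\mathsf Y$, defined likewise.

Write operators as series in $\xi$, so that the product of $\mathsf X$ and $\mathsf Y$ is $\sum_k\frac1{k!}\p_\xi^k\mathsf X\,\p^k\mathsf Y$. Grade them by the degree of the coefficients only. The degree zero parts of $\mathsf X$ and $\mathsf Y$ are the diagonal matrices of Lemma \ref{lem-diag}. Their degree one parts enter the degree one part of the equation only through commutators with these diagonal matrices, and such commutators have zero diagonal. So the coefficient of $r_{i,x}$ in the $(j,j)$ entry reads
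\[f_i\,\p_i\vartheta-c_i\,\p_i\omega=\omega_\xi\,\p_i\vartheta-\vartheta_\xi\,\p_i\omega.\]
We insert \eqref{theta} and divide by $c_i-\vartheta_\xi$. This gives $\p_i\omega=(f_i-\omega_\xi)\chi_i$, which is the assertion.
\end{prf}

For $\Phi=e^X\in\Sy$ we call $R_\Phi=e^\omega$ the \emph{multiplier} of $\Phi$. We have
\begin{equation}
R_{\Phi\Psi}=R_\Phi R_\Psi,\qquad \nabla_iR_\Phi=f_i\chi_iR_\Phi. \label{mult}
\end{equation}
By \eqref{loewner}, $\chi_i\ne0$. So $R_\Phi=1$ implies that all the velocities vanish, and then $\Phi=1$. By \eqref{omega-b}, $R_\Phi\in F$ for $\Phi\in\D$.

\section{Linear independence and its applications}\label{sec-4}

\subsection{The independence of multipliers}

Let $\bar K$ be an algebraic closure of $K$, and consider the plane curve
\[\mathcal C:\quad G(y,z):=\frac{\ell(y)-\ell(z)}{y-z}=0.\]
Its projective closure is smooth over $\bar K$. A singular point with $y\ne z$ would give two critical points of $\ell$ with the same value. On the diagonal $G=\ell'$ and $G_y=\ell''/2$ have no common zero. At infinity there are $N-1$ distinct points. A smooth projective plane curve is irreducible. Hence $F$ is the function field of $\mathcal C$ over $K$, and the conjugates of $p$ over $K(\tp)$ are the $N-1$ roots of $\ell(z)=\zeta$ other than $\tp$.

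For $\lambda\in\CC$, the polynomial $\ell-\lambda$ has $N$ distinct roots in $\bar K$. We call this set a \emph{fibre}. It satisfies
\begin{equation}
\sum_{\ell(\beta)=\lambda}\frac{c_i}{c_i-\beta}=\frac{c_i\,\ell'(c_i)}{r_i-\lambda}=0. \label{fibre}
\end{equation}
If $\lambda$ is none of the numbers $r_i(u^\circ)$, the fibre lies in $\B$. If $\lambda=r_i(u^\circ)$, then $N-2$ of its elements lie in $\B$. The other two are conjugate over $K$, because the discriminant of $\ell-\lambda$ is a unit times $r_i-\lambda$, and so is not a square in $K$.

\begin{lem}\label{lem-key}
Let $X\in\sy$ have the velocities $f_i$. Suppose that a nonzero $\varphi\in F$ satisfies $\nabla_i\varphi=f_i\chi_i\varphi$ for all $i$. Then $NX$ is a finite sum $\sum_{\beta\in\B}n_\beta X_\beta$ with $n_\beta\in\ZZ$.
\end{lem}

\begin{prf}
Let $\rho$ be the norm of $\varphi$ from $F$ to $K(\tp)$. The logarithmic derivative of a norm is the trace of the logarithmic derivative. The norm of $\tp/p$ is $(-\tp)^N/(\mu-\zeta)$, and $\nabla_i\zeta=0$. Hence
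\[\nabla_i\log\rho=Nf_i\,\nabla_i\log\tp.\]
Write $\rho=C\prod(\tp-\beta)^{n_\beta}$ with $C\in K$, distinct $\beta\in\bar K$, and nonzero integers $n_\beta$. Extend $\p_i$ to $\bar K$. By \eqref{loewner} we obtain an identity of rational functions of $\tp$,
\[\frac{\p_iC}C-\sum_\beta\frac{n_\beta}{\tp-\beta}\left(\frac{\gamma_i\tp}{\tp-c_i}+\p_i\beta\right)=-\frac{N\gamma_if_i}{\tp-c_i}.\]
No $\beta$ equals $c_i$, since the left side would then have a double pole.

The residue at $\beta$ gives $\p_i\beta=-\gamma_i\beta/(\beta-c_i)$. By \eqref{dl}, all $\p_i$ then annihilate $\ell(\beta)$. They also annihilate the coefficients of its minimal polynomial over $K$, so $\ell(\beta)\in\CC$. The residue at $c_i$ gives
\[Nf_i=\sum_\beta n_\beta\frac{c_i}{c_i-\beta}.\]

If a fibre contains a conjugate pair, its two members have the same exponent, as $\rho\in K(\tp)$. By \eqref{fibre} we may subtract this exponent from all the $n_\beta$ of that fibre. After that only elements of $\B$ occur in the sum. By \eqref{omega-b}, $NX$ and $\sum n_\beta X_\beta$ have the same velocities, so they are equal.
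\end{prf}

The next proposition is the central step. Its proof uses a shortest relation, as in the Kolchin--Ostrowski theorem on exponentials \cite{Ko}.

\begin{prp}\label{prp-indep}
If $\Phi_1,\dots,\Phi_n\in\Sy$ lie in distinct cosets of $\D$, then their multipliers are linearly independent over $F$.
\end{prp}

\begin{prf}
Take a counterexample with $n$ minimal. Then $n\ge2$. After dividing the relation by its first term, we may assume that $\Phi_1=1$ and
\begin{equation}
1+\sum_{a=2}^n\varphi_aR_a=0,\qquad R_a=R_{\Phi_a},\quad 0\ne\varphi_a\in F. \label{short}
\end{equation}
Let $f_i^a$ be the velocities of $\log\Phi_a$. Applying $\nabla_i$ to \eqref{short} and using \eqref{mult}, we get a shorter relation over $F$. So all its coefficients vanish:
\[\nabla_i\varphi_a+f_i^a\chi_i\varphi_a=0.\]
Lemma \ref{lem-key}, applied to $1/\varphi_a$, shows that $\Phi_a^N\in\D$. Thus $R_a^N\in F$, and so $\p_\xi R_a/R_a\in F$. Now $\p_\xi$ also turns \eqref{short} into a shorter relation over $F$. Therefore $\p_\xi(\varphi_aR_a)=0$. This means that $\varphi_aR_a\in K$, so $R_a\in F$.

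Write $\Phi_2=e^X$ and $NX=\sum n_\beta X_\beta$, and put $n_\beta=0$ for $\beta\in\bar K\setminus\B$. Then
\[R_2^N=\prod_\beta\left(\frac{\tp-\beta}{p-\beta}\right)^{n_\beta}.\]
Let $\beta\ne\beta'$ belong to one fibre. Then $(p,\tp)=(\beta',\beta)$ is a point of $\mathcal C$. Both $p-\beta'$ and $\tp-\beta$ are local parameters there, since $\ell'(\beta)\ell'(\beta')\ne0$. The order of the product at this point is $n_\beta-n_{\beta'}$. As $R_2\in F$, this number is divisible by $N$.

So the $n_\beta$ of each fibre are congruent modulo $N$. In a fibre not contained in $\B$ one of them is zero, so all are divisible by $N$. In a fibre contained in $\B$ we can make them divisible by $N$ by subtracting a common integer, which by \eqref{fibre} does not change $\sum n_\beta X_\beta$. Hence $\Phi_2\in\D$, a contradiction.
\end{prf}

\subsection{The equations satisfied by Darboux transformations}

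In the opposite direction we count transcendence degrees over $\CC$, inside the field of fractions of $\A$.

\begin{lem}\label{lem-count}
For $\Psi_1,\Psi_2\in\D$ there is a constant $C$ such that, for all $n,m\ge0$, the elements
\[\LL^k\Psi_1^{m_1}\Psi_2^{m_2}u_\alpha,\qquad 0\le k\le n,\quad 0\le m_1,m_2\le m,\quad 1\le\alpha\le N-1,\]
generate a field of transcendence degree at most $(N-1)n+C(m+1)$.
\end{lem}

\begin{prf}
Both $\Psi_i$ are products of powers of $\LL$ and of $\Phi_a=\Phi_{\beta_a}$, $a=1,\dots,t$, with distinct nonzero $\beta_a\in\B$. Let $b_a$ and $\lambda_a$ be the corresponding data in \eqref{riccati}. We use three facts.
\begin{enumerate}
\item[(1)] $\Phi_au$ is a polynomial in $u,\LL u,b_a,\dots,\LL^Nb_a$. Indeed, the coefficients of the quotient $A$ in \eqref{darboux} are polynomials in $u,\LL b_a,\dots,\LL^{N-1}b_a$.
\item[(2)] $\LL^{N-1}b_a$ is a rational function of $u,b_a,\dots,\LL^{N-2}b_a$, by \eqref{riccati}.
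\item[(3)] For $a'\ne a$ we have $\Phi_{a'}b_a=b_a\,\LL(b_a-b_{a'})/(b_a-b_{a'})$.
\end{enumerate}
The last fact is the usual permutability formula. To check it, adjoin $\psi$ with $\LL\psi=b_a\psi$, so that $L\psi=\lambda_a\psi$. Then $\hat\psi=(\LL-b_{a'})\psi=(b_a-b_{a'})\psi$ satisfies $\Phi_{a'}(L)\hat\psi=\lambda_a\hat\psi$, and the right side of (3) is $\LL\hat\psi/\hat\psi$. So both sides of (3) solve \eqref{riccati} for $\Phi_{a'}(L)$ and have the leading term $\beta_a$. They are equal by uniqueness.

Fix $d\ge1$. Let $E_n$ be the field generated by $u,\dots,\LL^nu$ and by the elements $\LL^k\Phi_a^lb_a$ with $0\le k\le N-2$ and $0\le l<d$. Its transcendence degree is at most $(N-1)(n+1+td)$. Using (2) and (1) in turn, we get by induction on $l$ that for all $k\ge0$
\[\LL^k\Phi_a^lu_\alpha\in E_{k+l}\quad(l\le d),\qquad \LL^{k+N-1}\Phi_a^lb_a\in E_{k+l}\quad(l<d).\]
In particular $\LL E_n\subset E_{n+1}$ for $n\ge d$.

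For $\mathbf l\in\ZZ_{\ge0}^t$ put $\Phi^{\mathbf l}=\prod\Phi_a^{l_a}$ and $|\mathbf l|=\sum l_a$. If $|\mathbf l|<d$, then $\Phi^{\mathbf l}b_a$ is either one of the generators, or is reduced to smaller $|\mathbf l|$ by (3). By induction it lies in $E_{d+|\mathbf l|}$. Then (1) gives $\Phi^{\mathbf l}u_\alpha\in E_{d+N+|\mathbf l|}$ for $|\mathbf l|\le d$. Hence
\[\LL^k\Phi^{\mathbf l}u_\alpha\in E_{k+2d+N},\qquad k\ge0,\quad |\mathbf l|\le d.\]
A suitable power of the automorphism $\LL\Phi_1\cdots\Phi_t$ brings all the elements in the lemma to this form, with $k\le n+O(m)$ and $d=O(m+1)$.
\end{prf}

\subsection{The classification}

\begin{prfn}{Theorem \ref{thm-b}}
(a)$\Rightarrow$(b). Let $\Phi=e^X$. By Lemma \ref{lem-lin} and \eqref{sigma}, there are row vectors $y_l(w)$ with entries in $K[w]$, not all zero, such that $\sum_{l=0}^hy_l(w)e^{l\Omega_X}=0$. The $v_j$ form a basis, so we can choose $j$ such that the $y_l(w)v_j$ are not all zero. For this $j$ they lie in $F$, and \eqref{eigen} gives
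\[\sum_{l=0}^h\left(y_l(w)v_j\right)R_{\Phi^l}=0.\]
By Proposition \ref{prp-indep}, two of $1,\Phi,\dots,\Phi^h$ lie in the same coset of $\D$.

(b)$\Rightarrow$(c). Fix $\alpha$, and consider the $N(n+1)$ elements $\LL^ku_1,\dots,\LL^ku_{N-1}$, $\LL^k\Phi^mu_\alpha$ with $0\le k\le n$. By Lemma \ref{lem-count} their transcendence degree is at most $(N-1)n+2C$. So they satisfy a nonzero polynomial for large $n$. The components of $u,\LL u,\LL^2u,\dots$ have independent symbols, so they are algebraically independent by Lemma \ref{lem-lin}. The polynomial must therefore involve some $\LL^k\Phi^mu_\alpha$.

The implication (c)$\Rightarrow$(a) is clear.
\end{prfn}

Example \ref{emp-2} follows from this theorem and \eqref{n2}, since a symmetry is determined by its velocities.

\medskip
\begin{prfn}{Theorem \ref{thm-c}}
Since $\bar g$ is not constant, $\sigma(g)\ne0$. Choose $j$ with $\sigma(g)v_j\ne0$. By Lemma \ref{lem-lin}, \eqref{sigma} and \eqref{eigen}, the equation \eqref{pde-g} gives a nontrivial relation $\sum y_aR_{\Phi_a}=0$ with $y_a\in K$.

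Multipliers from one coset of $\D$ differ by factors in $F$. So Proposition \ref{prp-indep} shows that the partial sum over each coset vanishes. Take a coset with some $y_a\ne0$, and divide its partial sum by $R_{\Phi_a}$. We obtain a nontrivial $K$-linear relation among the multipliers of at least two distinct elements of $\Gamma\cap\D$.

This group is torsion free. If its rank were at most one, these elements would be powers of a single $\Psi\ne1$. Then $R_\Psi$ would be algebraic over $K$, and so would lie in $K$. As $R_\Psi=1+O(\xi)$, we would get $R_\Psi=1$ and $\Psi=1$, a contradiction.

Conversely, let $\Psi_1,\Psi_2\in\Gamma\cap\D$ generate a group of rank two. By Lemma \ref{lem-count}, the $(m+1)^2$ elements $\Psi_1^{m_1}\Psi_2^{m_2}u_\alpha$ with $0\le m_1,m_2\le m$ have transcendence degree at most $C(m+1)$. So they are algebraically dependent for large $m$.
\end{prfn}

\begin{cor}
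No nonzero finite linear combination of the flows $D_k$ is a tautological flow of a P$\Delta$E.
\end{cor}

\begin{prf}
For such a combination $X$ we have $\omega\in F$, by \eqref{omega-k}. If $X$ is a tautological flow, then $R=e^{m\omega}\in F$ for some $m\ge1$, by Theorem \ref{thm-b}. So $\dd R/R=m\,\dd\omega$ is an exact differential on the projective closure of $\mathcal C$, and it has no residues. Hence $R$ has no zeros or poles. It follows that $R=1$ and $X=0$.
\end{prf}

\section{Concluding Remarks}

We have extended Theorem \ref{thm-0} to all $N$ and all symmetries, and shown that Darboux transformations account for all the P$\Delta$Es solved by these symmetries. The results are formal, and the classification concerns holomorphic coefficients near a generic point. We end with two further questions raised in \cite{CLZ}.

\paragraph{i)\ On the higher order terms of tautological flows}\mbox{}

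Suppose that $u_t=f(u)u_x$, with $f'\ne0$, solves a scalar P$\Delta$E in the lowest nontrivial order. Conjecture 3.6 of \cite{CLZ} asserts that it extends to a unique tautological flow.

This is true when $L_1=\sum_{k,l}l\,\p Q/\p u_{i+k,j+l}$, evaluated on constants, does not vanish. In that case the degree $d$ component of $\Phi(u)$ enters the degree $d$ part of the equation with the coefficient $L_1$, and is determined recursively. In general both existence and uniqueness fail, even for irreducible polynomials that are affine in the new time level. Write $g^+=\LL g$, $\hat u=\Phi(u)$, and
\[\Delta=u^+-u,\qquad Z=\hat u-u-u\Delta.\]

\begin{emp}
Let $Q=\Delta Z-(\Delta^+-\Delta)^2$. Its lowest order part is $(f-u)u_x^2$, so $f=u$. For a formal solution, the lowest component of $\Delta Z$ would be divisible by $u_x$. The lowest component of $(\Delta^+-\Delta)^2$ is $u_{xx}^2$. Hence there is no tautological flow.
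\end{emp}

\begin{emp}
Let $Q=\Delta^2Z^+-(\Delta^+)^2Z$. Its lowest order part is
\[(f'-1)u_x^4-(f-u)u_x^2u_{xx},\]
so again $f=u$. For every constant $a$, the substitution $\hat u=u+u\Delta+a\Delta^2$ is a formal solution. The logarithms of these substitutions are distinct tautological flows with the same leading term.
\end{emp}

\paragraph{ii)\ On other Lie algebras}\mbox{}

We have not treated the $q$-deformed Drinfeld--Sokolov reductions of other types \cite{SS}. Lemma \ref{lem-rigid} holds with the same proof for any system whose leading part is diagonal, with distinct velocities $c_i$ and $\p_ic_i\ne0$. The rest of the classification uses the polynomial $\ell$ and the curve $\mathcal C$, whose analogues would have to be found.

\end{document}
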